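# The Holonomic Rank for a Monomial Curve: an Elementary Proof

Claude

*Autonomous unpublished manuscript*

## Introduction

In this paper we give a short proof of the theorem of Cattani, D'Andrea and Dickenstein [5] on the $\mathcal A$-hypergeometric system of a projective monomial curve of degree $d$. We show in Theorem 3.1 that the holonomic rank equals $d+1$ on an explicit set $E(\mathcal A)$ of exponents and equals $d$ elsewhere, and that $E(\mathcal A)$ is exactly the set of exponents with two independent rational solutions. Theorem 2.2 shows that every rational solution is a Laurent polynomial, and Corollary 3.2 that $E(\mathcal A)$ is empty precisely when the curve is arithmetically Cohen–Macaulay. The argument treats all complex exponents at once. It consists of writing down the Taylor coefficients of an arbitrary solution at one well-chosen point.

We first fix the notation. Let $0<k_1<\dots<k_m<d$ be integers with $\gcd(k_1,\dots,k_m,d)=1$. We assume $m\ge1$, since $m=0$ is the trivial case of a line. The coordinates of $\mathbb C^{m+2}$ are indexed by $k\in\{0,k_1,\dots,k_m,d\}$, and $\mathcal A$ is the matrix with columns $\nu_k=(1,k)$. For $u\in\mathbb N^{m+2}$ put $D_u=\partial^{|u|}/\partial x^u$. The *$\mathcal A$-hypergeometric system with exponent* $\alpha\in\mathbb C^2$ is

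$$D_u\varphi=D_{u'}\varphi\qquad\text{whenever }\mathcal Au=\mathcal Au', \tag{0.1}$$

$$\sum_k x_k\frac{\partial\varphi}{\partial x_k}\,\nu_k=\varphi\,\alpha . \tag{0.2}$$

Its *holonomic rank* $r(\alpha)$ is the common dimension of the spaces of germs of holomorphic solutions at the points outside a suitable algebraic hypersurface (see [1], [7]). We write $\mathcal R(\alpha)$ for the space of rational solutions. The homogeneous coordinate ring of the curve is the ring $\mathbb C[S]$ of the semigroup $S:=\mathcal A\,\mathbb N^{m+2}$. Finally, we set

$$E_i(\mathcal A):=\{\alpha\notin S\ :\ \alpha+n\nu_i\in S\text{ for some }n\in\mathbb N\}\quad(i=0,d),\qquad E(\mathcal A):=E_0(\mathcal A)\cap E_d(\mathcal A).$$

These are the subsets of $\mathbb Z^2$ that bear the same names in [5].

In §1 we expand the solutions at the point $a=(1,0,\dots,0,1)$. There the system becomes a pair of two-term recurrences, each of them the functional equation of the Gamma function. We solve these and obtain a basis of solutions. In §2 we decide which combinations of the basis elements are rational. In §3 we count the basis elements, which amounts to finding the minimal members of a family of subsets of a two-element set. The computation of the rank does not depend on §2.

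Several proofs of the rank formula are known. The original one [5], for integral exponents, builds solutions case by case from the roots of the polynomial $\sum_kx_kt^k$, and derives the upper bound from Adolphson's theorem on semi-nonresonant exponents [1]. Saito, Sturmfels and Takayama [10, Theorem 4.2.4] use Gröbner deformations and the theory of canonical series for regular holonomic systems. Saito [9] extended their result to configurations whose convex hull is a simplex. For general $\mathcal A$, the rank jumps were located by Matusevich, Miller and Walther [8] and computed by Berkesch [2], by means of Euler–Koszul homology. The statement on rational solutions is proved in [5], and again in [6], by induction on the number of variables, starting from the description of the singular locus by discriminants.

We use none of these results, but we borrow several ideas. The passage from solutions to recurrences on a semigroup, together with the type of growth estimate in Proposition 1.1, follows Borisov and Horja [3, §3]. They work with the saturated semigroup, where the rank does not jump, and solve the recurrences by the exactness of a Koszul complex. Our basis consists of the $\Gamma$-series of [7] for the coarsest triangulation, in the form given to them in [10, §3.4], from which we also take the notion of minimal negative support. The grouping of these series into lattice cosets appears in [9], which is the closest antecedent of our count. The test by prime denominators in §2 is the easy, rational case of Eisenstein's classical criterion.

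The simplification comes from the choice of the point $a$. Because the recurrences there can be solved completely, we find all the solutions in a single computation, and no separate upper or lower bound for the rank is needed.

## 1. Power series solutions

Fix $\alpha\in\mathbb C^2$ and put $T:=\alpha-S$. The letter $i$ always denotes one of the two indices $0,d$. We use the coordinates on $\mathbb C^2$ defined by $\beta=\lambda_0(\beta)\,\nu_0+\lambda_d(\beta)\,\nu_d$. Since

$$d\,\nu_k=(d-k)\,\nu_0+k\,\nu_d, \tag{1.1}$$

we have $0\le\lambda_i(\nu_k)\le 1$, with strict inequalities for $k\neq0,d$. In these coordinates (0.2) reads $L_i\varphi=\lambda_i(\alpha)\varphi$, where $L_i:=\sum_k\lambda_i(\nu_k)\,x_k\,\partial/\partial x_k$. Leibniz's rule gives

$$D_u\bigl(L_i-\lambda_i(\alpha)\bigr)=\bigl(L_i-\lambda_i(\alpha-\mathcal Au)\bigr)D_u . \tag{1.2}$$

Let $\|x\|:=\sum_k|x_k|$, let $a:=(1,0,\dots,0,1)$, and let $\mathcal U:=\{x:\|x-a\|<1/3\}$.

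**Proposition 1.1.** *Let $b\in\mathcal U$. The germs of holomorphic solutions at $b$ are exactly the series*

$$\varphi(x)=\sum_{u\in\mathbb N^{m+2}}c(\alpha-\mathcal Au)\,\frac{(x-b)^u}{u!}, \tag{1.3}$$

*where $c:T\to\mathbb C$ satisfies*

$$\sum_k b_k\,\lambda_i(\nu_k)\,c(\beta-\nu_k)=\lambda_i(\beta)\,c(\beta)\qquad(\beta\in T,\ i=0,d). \tag{1.4}$$

*Every such series converges on all of $\mathcal U$.*

**Proof:** A formal power series $\varphi$ at $b$ satisfies (0.1) if and only if $D_u\varphi(b)$ depends only on $\mathcal Au$, that is, if and only if it has the form (1.3). It satisfies (0.2) if and only if all derivatives of $(L_i-\lambda_i(\alpha))\varphi$ vanish at $b$. By (1.2), this is condition (1.4). It remains to prove convergence.

Let $M_n:=\max_{|u|=n}|c(\alpha-\mathcal Au)|$ and $C:=\max_i|\lambda_i(\alpha)|$. Suppose that $|u|=n+1>md$. Then $u_0>0$, or $u_d>0$, or some $u_{k_j}\ge d$. Using (1.1) in the last case, we can write $\alpha-\mathcal Au=\beta-\nu_i$ for some $i$ and some $\beta=\alpha-\mathcal Au'$ with $u'\in\mathbb N^{m+2}$, $|u'|=n$. Equation (1.4) may be rearranged as

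$$c(\beta-\nu_i)=\lambda_i(\beta)\,c(\beta)-\sum_k(b_k-a_k)\,\lambda_i(\nu_k)\,c(\beta-\nu_k).$$

Hence $M_{n+1}\le(n+C)M_n+\frac13M_{n+1}$, and so

$$M_{n+1}\le\tfrac32\,(n+C)\,M_n\qquad(n\ge md).$$

The absolute values of the terms of degree $n$ in (1.3) add up to at most $M_n\|x-b\|^n/n!$. The series therefore converges on the ball $\|x-b\|<2/3$, which contains $\mathcal U$. $\ \diamond$

Let $\mathcal H(\alpha)$ be the space of solutions holomorphic on $\mathcal U$. By Proposition 1.1, it is isomorphic to the space of germs of solutions at every point of $\mathcal U$. As $\mathcal U$ contains generic points,

$$r(\alpha)=\dim\mathcal H(\alpha). \tag{1.5}$$

From now on we take $b=a$. This identifies $\mathcal H(\alpha)$ with the space of functions $c:T\to\mathbb C$ such that

$$c(\beta-\nu_i)=\lambda_i(\beta)\,c(\beta)\qquad(\beta\in T,\ i=0,d). \tag{1.6}$$

These equations only relate points that are congruent modulo the lattice $\Lambda:=\mathbb Z\nu_0+\mathbb Z\nu_d=\mathbb Z\times d\mathbb Z$. The $k_j$ generate the finite group $\mathbb Z/d\mathbb Z$, so $S$ meets every coset of $\Lambda$ in $\mathbb Z^2$. Thus $T$ splits into exactly $d$ nonempty *classes* modulo $\Lambda$.

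The *negative support* of $\beta\in T$ is

$$N(\beta):=\{\,i\in\{0,d\}\ :\ \lambda_i(\beta)\text{ is a negative integer}\,\}.$$

We divide each class into nonempty *blocks* according to the value of $N$, and write $N(B)$ for the value on the block $B$. We call $B$ *minimal* if no block $B'$ of the same class has $N(B')\subsetneq N(B)$.

Put $\gamma(z):=1/\Gamma(z+1)$ if $z$ is not a negative integer, and $\gamma(-n):=(-1)^n(n-1)!$ for $n=1,2,\dots$. Then $\gamma$ never vanishes, and $\gamma(z-1)=z\,\gamma(z)$ for all $z\ne0$. For a block $B$ we define

$$c_B(\beta):=\begin{cases}\gamma(\lambda_0(\beta))\,\gamma(\lambda_d(\beta))&\text{if }\beta\in B,\\ 0&\text{if }\beta\in T\setminus B.\end{cases}$$

**Theorem 1.2.** *As $B$ runs over the minimal blocks, the functions $c_B$ form a basis of the solutions of (1.6). The corresponding series $\varphi_B$ therefore form a basis of $\mathcal H(\alpha)$.*

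**Proof:** Write $c(\beta)=\gamma(\lambda_0(\beta))\,\gamma(\lambda_d(\beta))\,w(\beta)$. Call the passage from $\beta\in T$ to $\beta-\nu_i\in T$ a *step*, and call the step *critical* if $\lambda_i(\beta)=0$. A critical step adds the new element $i$ to the negative support, while any other step leaves the negative support unchanged. The equations (1.6) say precisely that

$$w\text{ is preserved by non-critical steps and vanishes at the endpoint of every critical step.} \tag{1.7}$$

A non-critical step stays within one block, and a critical step cannot end in a minimal block. So the characteristic function of a minimal block satisfies (1.7).

Conversely, assume (1.7), and let $\beta,\beta'$ lie in the same class. Their coordinates differ by integers, so we may form the coordinatewise minimum $\mu$, comparing real parts. The point $\mu$ is reached by steps from both $\beta$ and $\beta'$, and $N(\mu)=N(\beta)\cup N(\beta')$.

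Suppose that $N(\beta')\subseteq N(\beta)$. Then no step from $\beta$ to $\mu$ is critical, and $w(\beta)=w(\mu)$. If $N(\beta')=N(\beta)$, we get $w(\beta')=w(\mu)$ in the same way. If the inclusion is strict, some step from $\beta'$ to $\mu$ is critical, $w$ is zero from that step on, and $w(\beta)=w(\mu)=0$. Hence $w$ is constant on each block and zero on the non-minimal ones. $\ \diamond$

## 2. Rational solutions

Let $\varphi\in\mathcal H(\alpha)$ correspond to the solution $c$ of (1.6). Let $\Pi$ be the plane $x_{k_1}=\dots=x_{k_m}=0$, on which $L_i$ reduces to $x_i\,\partial/\partial x_i$. By (1.2), the restriction of $D_u\varphi$ to $\Pi\cap\mathcal U$ is homogeneous of degree $\lambda_i(\alpha-\mathcal Au)$ in $x_i$. Evaluating at $a$ we find, with principal branches,

$$D_u\varphi\,\big|_\Pi=c(\beta)\,x_0^{\lambda_0(\beta)}x_d^{\lambda_d(\beta)},\qquad\beta=\alpha-\mathcal Au. \tag{2.1}$$

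Taylor's formula in the variables $x_{k_1},\dots,x_{k_m}$ now gives, near $a$,

$$\varphi(x)=\sum_{u\in\mathbb N^{m+2},\ u_0=u_d=0}c(\alpha-\mathcal Au)\;x_0^{\lambda_0(\alpha-\mathcal Au)}\,x_d^{\lambda_d(\alpha-\mathcal Au)}\,\frac{x^u}{u!}. \tag{2.2}$$

We need two standard facts about rational functions.

**Lemma 2.1.** *i) If a function holomorphic on $\mathcal U$ is rational, then so is the function obtained by setting $x_k=a_k$ for any set of indices $k$.*

*ii) If $g=\sum g_nz^n\in\mathbb Q[[z]]$ is the Taylor series of a function in $\mathbb C(z)$, then only finitely many primes divide the denominators of the $g_n$.*

**Proof:** i) Write $Q\varphi=P$ with polynomials $P$ and $Q\ne0$. If $Q$ vanishes on the hyperplane $x_k=a_k$, then so does $P$, and we cancel the factor $x_k-a_k$. After finitely many cancellations we can set $x_k=a_k$ in $P/Q$. We repeat this for each index.

ii) There is a recurrence $g_n=h_1g_{n-1}+\dots+h_sg_{n-s}$ valid for all large $n$. These are linear equations in the $h_j$ with rational coefficients, so the $h_j$ may be chosen in $\mathbb Q$. Then all the $g_n$ lie in the ring generated by finitely many rational numbers. $\ \diamond$

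**Theorem 2.2.** *The functions $\varphi_B$, where $B$ is a minimal block with $B\subset\Lambda$ and $N(B)\ne\{0,d\}$, are Laurent polynomials and form a basis of $\mathcal R(\alpha)$. In particular, every rational solution is a Laurent polynomial.*

**Proof:** Let $B$ be such a block, and choose $i\notin N(B)$. Each nonzero term in the expansion (2.2) of $\varphi_B$ has integral exponents and satisfies $\lambda_i(\mathcal Au)\le\lambda_i(\alpha)$. Since all the $\lambda_i(\nu_{k_j})$ are positive, there are finitely many such terms. So $\varphi_B$ is a Laurent polynomial.

Now let $\varphi\ne0$ be a rational solution. Proposition 1.1, applied at a point of $\mathcal U$ where its denominator does not vanish, shows that $\varphi\in\mathcal H(\alpha)$. The functions (2.1) are rational by Lemma 2.1 i), so $c$ vanishes outside $\Lambda$. Hence $\varphi$ is a combination of the $\varphi_B$ for the minimal blocks $B$ of the class $T\cap\Lambda$.

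Suppose that one of these has $N(B)=\{0,d\}$. By minimality, $B$ is then the only block of its class. So we may assume that $\varphi=\varphi_B$, and $c=c_B$ takes integer values. Choose a point $\beta=\alpha-\mathcal Au=-p\nu_0-q\nu_d$ of $B$, where $p,q\ge1$, and put $k=k_1$. By Lemma 2.1 i), the function

$$g(z):=(D_u\varphi)(1,z,0,\dots,0,1)=\sum_{n\ge0}c(\beta-n\nu_k)\,\frac{z^n}{n!}\ \in\mathbb Q[[z]]$$

is rational. By (1.1), its coefficient of $z^{dj}$ is

$$\pm\,\frac{(p-1+(d-k)j)!\ (q-1+kj)!}{(dj)!}.$$

Let $\ell$ be a prime and take $j=\lceil\ell/d\rceil$. Then $\ell$ divides $(dj)!$. Since $0<k<d$, both $p-1+(d-k)j$ and $q-1+kj$ are less than $\ell$ once $\ell$ is large. Thus every large prime divides the denominator of some coefficient of $g$, which contradicts Lemma 2.1 ii). $\ \diamond$

## 3. Holonomic rank

It remains to count the minimal blocks.

**Theorem 3.1.** *For every $\alpha\in\mathbb C^2$,*

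$$r(\alpha)=\begin{cases}d+1&\text{if }\alpha\in E(\mathcal A),\\ d&\text{otherwise,}\end{cases}\qquad\quad \dim\mathcal R(\alpha)=\begin{cases}2&\text{if }\alpha\in E(\mathcal A),\\ 0&\text{if }\alpha\notin S\cup E_0(\mathcal A)\cup E_d(\mathcal A),\\ 1&\text{otherwise.}\end{cases}$$

**Proof:** By (1.5) and Theorem 1.2, $r(\alpha)$ is the number of minimal blocks. On a class not contained in $\Lambda$, at least one of $\lambda_0,\lambda_d$ takes no integer value. The negative supports that occur in such a class are therefore nested, and the class has exactly one minimal block. If $\alpha\notin\mathbb Z^2$, all $d$ classes are of this kind. Then $r(\alpha)=d$, and $\mathcal R(\alpha)=0$ by Theorem 2.2.

If $\alpha\in\mathbb Z^2$, there are $d-1$ classes of this kind, and the remaining class is $T\cap\Lambda$. Recall that $T=\alpha-S$ is stable under subtraction of $\nu_0$ and $\nu_d$. So $T\cap\Lambda$ has a point with empty negative support if and only if $0\in T$, that is, $\alpha\in S$. Likewise, it has a point with negative support contained in $\{i\}$ if and only if $-n\nu_i\in T$ for some $n\in\mathbb N$, that is, $\alpha\in S\cup E_i(\mathcal A)$. The minimal blocks of $T\cap\Lambda$ are therefore as follows.

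- If $\alpha\in S$, there is one, with negative support $\emptyset$.
- If $\alpha\in E_i(\mathcal A)\setminus E(\mathcal A)$, there is one, with negative support $\{i\}$.
- If $\alpha\in E(\mathcal A)$, there are two, with negative supports $\{0\}$ and $\{d\}$.
- In all other cases there is one, with negative support $\{0,d\}$.

This gives the value of $r(\alpha)$ and, by Theorem 2.2, that of $\dim\mathcal R(\alpha)$. $\ \diamond$

**Corollary 3.2.** *The following are equivalent:*

*i) $r(\alpha)=d$ for all $\alpha\in\mathbb C^2$;*

*ii) $E(\mathcal A)=\emptyset$;*

*iii) the ring $\mathbb C[S]$ is Cohen–Macaulay.*

**Proof:** Theorem 3.1 gives the equivalence of i) and ii). That of ii) and iii) is well known, and we recall the argument. By (1.1), the monomials $t^{\nu_0},t^{\nu_d}$ form a homogeneous system of parameters of $\mathbb C[S]$. So this ring is Cohen–Macaulay if and only if they form a regular sequence [4, §2.1]. Now $\mathbb C[S]$ is a domain, and its quotient by $t^{\nu_0}$ has as a basis the monomials $t^{\beta+\nu_0}$ with $\beta+\nu_0\in S$ and $\beta\notin S$. Multiplication by $t^{\nu_d}$ on this quotient fails to be injective exactly when some $\beta$ satisfies

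$$\beta\notin S,\qquad\beta+\nu_0\in S,\qquad\beta+\nu_d\in S. \tag{3.1}$$

Such a $\beta$ lies in $E(\mathcal A)$. Conversely, if $\alpha\in E(\mathcal A)$, then the set of $(p,q)\in\mathbb N^2$ with $\alpha+p\nu_0+q\nu_d\notin S$ is finite and nonempty. For a pair with $p+q$ maximal, the point $\beta=\alpha+p\nu_0+q\nu_d$ satisfies (3.1). $\ \diamond$

**3.3. Example:** Take $(k_1,k_2,d)=(1,3,4)$ and $\alpha=(1,2)$, as in [5, Example 1.8]. The set $T$ does not contain $0$, but it contains $\alpha-2\nu_1=-\nu_0$ and $\alpha-2\nu_3=-\nu_4$. So $T\cap\Lambda$ has two minimal blocks, for which (2.2) gives $-x_1^2/(2x_0)$ and $-x_3^2/(2x_4)$. Each of the other three classes contributes one solution, and $r(\alpha)=5$.

**3.4. Remarks:** i) For a minimal block $B\subset\Lambda$ with negative support $\emptyset$, $\{0\}$ or $\{d\}$, formula (2.2) gives respectively the functions $\Phi^{\mathcal A}$, $\Psi_0^{\mathcal A}$ and $\Psi_d^{\mathcal A}$ of [5]. We obtain the non-rational solutions as series. Their expressions through the roots of $\sum_kx_kt^k$, on which the proof in [5] rests, are not needed here and are not rederived.

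ii) The set $E(\mathcal A)$ is finite. Indeed, let $\alpha\in E(\mathcal A)$. By (1.1) we can write $\alpha+n\nu_0=\mathcal Au$ with all $u_{k_j}<d$, and then $u_0<n$ because $\alpha\notin S$. Hence $\lambda_d(\alpha)\ge0$ and $\lambda_0(\alpha)<md$. The same inequalities hold with $\lambda_0$ and $\lambda_d$ exchanged.
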